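# Cauchy formulas for elliptic systems beyond Carleson perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosén's Cauchy formula for divergence form systems assumes that the coefficients are uniformly close to a $t$-independent matrix. In the two endpoint spaces it assumes closeness in the Carleson sense. We prove the formula for a strictly larger class. In particular it holds, with no smallness assumption, when $t\mapsto A(t,\cdot)\in L_\infty$ has finite $p$-variation for some $p<2$. We show that it fails for $p=2$. We deduce well-posedness of $L_2$ boundary value problems and an $A_\infty$ theorem in all dimensions.

## 1. Introduction

### 1.1 Setting

Let $n,m\ge1$. A Borel matrix function $A(t,x)$ acting on $\mathbb C^{(1+n)m}$ is *$\kappa$-elliptic* if $|A|\le1/\kappa$ and $\operatorname{Re}(A\xi,\xi)\ge\kappa|\xi|^2$. Splitting vectors into normal and tangential parts, put
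$$A=\begin{bmatrix}a&b\\c&d\end{bmatrix},\quad B=\hat A=\begin{bmatrix}a^{-1}&-a^{-1}b\\ca^{-1}&d-ca^{-1}b\end{bmatrix},\quad D=\begin{bmatrix}0&\operatorname{div}_x\\-\nabla_x&0\end{bmatrix}.$$
The matrix $B$ is again elliptic. Let $\mathcal H\subset L_2(\mathbb R^n)$ and $\mathcal H^{-\sigma}\subset\dot H^{-\sigma}(\mathbb R^n)$ consist of the fields with curl-free tangential part.

A *solution* in a half-space is an $f\in L_2^{\rm loc}(\mathbb R_\pm;\mathcal H)$ with $\partial_tf+DBf=0$. Solutions are the conormal gradients $\nabla_Au=((A\nabla u)_\perp,\nabla_xu)$ of weak solutions of $\operatorname{div}A\nabla u=0$ [AA].

For a dyadic cube $P\subset\mathbb R^n$ let $W_P=(\ell(P)/2,\ell(P)]\times P$ and $\hat P=(0,\ell(P)]\times P$. Define
$$f_P^2=\frac1{|P|}\iint_{W_P}|f|^2\frac{dt\,dx}t,\qquad f^*(x)=\sup_{P\ni x}f_P,\qquad\|f\|_{\mathcal N}=\|f^*\|_2,$$
$$\|(c_P)\|_{\mathcal C}=\sup_Q\frac1{|Q|}\sum_{P\subset Q}c_P|P|,\qquad\|E\|_*^2=\big\|(\sup\nolimits_{W_P}|E|^2)\big\|_{\mathcal C}.$$
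Thus $\|\cdot\|_{\mathcal N}$ and $\|\cdot\|_*$ are dyadic equivalents of the $N_{2,2}$ norm and the Carleson–Dahlberg norm of [R]. For functions on $\mathbb R^{1+n}$ we add the norms of the two halves $f(\pm t,x)$, $t>0$. Put
$$\mathcal L_{-1}=\mathcal N,\qquad\mathcal L_\alpha=L_2(|t|^\alpha dt\,dx)\quad(-1<\alpha\le1),\qquad\sigma=(\alpha+1)/2.$$

For $t$-independent $B_0=\hat A_0$ let $T=DB_0$ and $\Lambda=|T|$. Let $\chi^\pm$ be the spectral projections of $T$ for the right and left half-planes. Set
$$k(t)=\operatorname{sgn}(t)e^{-|t|\Lambda}\chi^{\operatorname{sgn}t},\qquad K(t)=Tk(t),$$
$$(C_0h)_t=k(t)h,\qquad(Sf)_t=\int_{\mathbb R}K(t-s)f_s\,ds,\qquad\mathcal E=I-B_0^{-1}B.$$

### 1.2 Previous results

Rosén [R, Theorem 1.3] proved that the Cauchy formula $(I-S\mathcal E)^{-1}C_0$ gives solutions in $\mathcal L_\alpha$ under these hypotheses:

- $\|A-A_0\|_\infty$ is small, if $|\alpha|<1$;
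- $\|A-A_0\|_*$ is small, if $\alpha=\pm1$.

The endpoint cases are due to Auscher and Axelsson [AA]. The later $L_p$ and Besov perturbation theories [HMM, Ba] use the same two kinds of smallness. On the ball, smallness is needed only near the boundary [AR]. Mourgoglou [M] showed that finiteness of $\|A-I\|_*$ implies neither layer potential bounds nor Neumann solvability.

For real scalar equations, smallness of the Dahlberg–Kenig–Pipher (DKP) norm $\|t\nabla A\|_*$ gives $L_2$ solvability and layer potential bounds [DPR, M]. This condition excludes roughness in $x$.

For real scalar coefficients rough in $x$, Ulmer assumed $|t\partial_tA|\lesssim1$ and $\int_0^\infty\|\partial_tA\|_\infty dt<\infty$. He proved that elliptic measure is in $A_\infty$ [U1] and that the regularity problem is solvable for some exponent [U2]. For $n=1$ he obtained $A_\infty$ under the weaker $L_1$ Carleson condition [U3]
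$$\mu(A):=\big\|(\ell(P)\sup\nolimits_{W_P}|\partial_tA|)\big\|_{\mathcal C}<\infty.$$

### 1.3 New results

For a family $\mathcal F$ of dyadic cubes write $\operatorname{pack}\mathcal F=\|1_{\mathcal F}\|_{\mathcal C}$. Say that $\mathcal F$ *controls $E$ at level $\lambda$* if $|E(t,x)-E(s,x)|\le\lambda$ whenever the segment $[s,t]\times\{x\}$ meets no $W_P$, $P\in\mathcal F$. Let $N_E(\lambda)$ be the infimum of $\operatorname{pack}\mathcal F$ over such families. Define
$$[E]=\int_0^\infty N_E(\lambda)^{1/2}d\lambda,$$
$$\|E\|_\diamond=\inf_{E=E_1+E_2+E_3}\Big(\|E_1\|_*+\|E_2\|_\infty+\|t\nabla E_2\|_*+\|E_3\|_\infty+[E_3]\Big).$$
Clearly $\|E\|_\diamond\le\|E\|_*$. The quantity $[E]$ involves no regularity in $x$.

Let $V_p(E)=\sup_{t_0<t_1<\cdots}(\sum_i\|E_{t_{i+1}}-E_{t_i}\|_\infty^p)^{1/p}$. We show in §3 that
$$[E]\lesssim_pV_p(E)^{p/2}\|E\|_\infty^{1-p/2}\quad(1\le p<2),\qquad[E]\lesssim\|E\|_\infty+(\mu(E)\|E\|_\infty)^{1/2}.\tag{1}$$

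**Hypothesis $H(\alpha,\varepsilon)$.** There are $t$-independent $\kappa$-elliptic matrices $A_0,A_\infty$ and $\delta\in(0,1]$ such that
$$A=A_0+E_0\ \text{ for }|t|<\delta,\qquad A=A_\infty+E_\infty\ \text{ for }|t|>1/\delta.$$
Here $E_0$ and $E_\infty$ have norm at most $\varepsilon$. The norm is $\|\cdot\|_\infty$ if $|\alpha|<1$, and $\|\cdot\|_\diamond$ if $\alpha=\pm1$.

**Theorem 1.** For each $\alpha\in[-1,1]$ there is $\varepsilon=\varepsilon(n,m,\kappa,\alpha)>0$ such that the following holds for every $\kappa$-elliptic $A$ on $\mathbb R^{1+n}$ satisfying $H(\alpha,\varepsilon)$.

1. Every solution $f\in\mathcal L_\alpha$ in a half-space has a trace $f_{0\pm}\in\mathcal H^{-\sigma}$, and $\|f_{0\pm}\|_{\dot H^{-\sigma}}\approx\|f\|_{\mathcal L_\alpha}$. For $\alpha=1$ the trace is a norm limit. For $\alpha=-1$ we have $t^{-1}\int_t^{2t}\|f_{\pm s}-f_{0\pm}\|_2^2\,ds\to0$ as $t\to0$.
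2. For each $h\in\mathcal H^{-\sigma}$ there is a unique $Ch\in\mathcal L_\alpha$ which is a solution in both half-spaces and has jump $(Ch)_{0+}-(Ch)_{0-}=h$. In particular, every solution $f\in\mathcal L_\alpha$ in the upper half-space, extended by zero, equals $Cf_{0+}$.
3. The operator $C:\mathcal H^{-\sigma}\to\mathcal L_\alpha$ is bounded. On the dense subspace $\mathcal H^{-\sigma}\cap\mathcal H^{-1/2}$ it is given by
$$Ch=(I-S\mathcal E)^{-1}C_0h,$$
with the inverse taken in $L_2(\mathbb R^{1+n})$.

Coefficients given on the upper half-space can be extended evenly. If $A_\infty=A_0$, they can instead be extended by $A_0$, and then statement 3 is Rosén's formula. His hypothesis is the special case $\delta=1$, $A_\infty=A_0$, with $\|\cdot\|_*$ in place of $\|\cdot\|_\diamond$.

**Theorem 2.** Let $A$ be $\kappa$-elliptic and satisfy $H(\alpha,\varepsilon)$ for $t>0$. Suppose each of $A_0,A_\infty$ is Hermitian, block diagonal or constant. If $\varepsilon$ is small enough, depending also on $A_0,A_\infty$, then the maps $f\mapsto(f_{0+})_\perp$ and $f\mapsto(f_{0+})_\parallel$ are isomorphisms from the solutions in $\mathcal L_\alpha$ onto the normal and tangential parts of $\mathcal H^{-\sigma}$.

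For $\alpha=-1$ these are the $L_2$ Neumann and regularity problems. For $\alpha=1$ the second is the $L_2$ Dirichlet problem with square function estimates.

**Corollary 3 (no smallness).** Let $A$ be elliptic on the upper half-space, with $V_p(A)<\infty$ for some $p<2$. Then Theorem 1 applies to its even extension for every $\alpha\in[-1,1]$. Theorem 2 applies if each of $A(0+,\cdot)$ and $A(\infty,\cdot)$ is Hermitian, block diagonal or constant.

Indeed, $A(t,\cdot)$ has uniform limits $A_0$ and $A_\infty$. By (1), the $\diamond$-norms of $1_{t<\delta}(A-A_0)$ and $1_{t>1/\delta}(A-A_\infty)$ tend to $0$ with $\delta$.

For example, the corollary covers elliptic $A_0(x)+\omega(t)A_1(x)$ with $A_0,A_1$ merely bounded and $\omega$ bounded and monotone. The function $\omega$ may tend to $0$ arbitrarily slowly, in which case $\|A-A_0\|_*=\infty$.

**Theorem 4 (sharpness).** Let $n=m=1$, $\varepsilon>0$ and $r>1$. There is a smooth, real, symmetric, elliptic $A$ on the upper half-plane, tending uniformly to $I$ as $t\to0$ and $t\to\infty$, with
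$$\|A-I\|_\infty+V_2(A)+\sum_{j\in\mathbb Z}\sup_{2^{j-1}<t\le2^j}\|t\partial_tA(t,\cdot)\|_\infty^r\le\varepsilon,$$
whose elliptic measure is singular and whose only solution in $\mathcal N$ is $0$.

Thus there is no Cauchy formula at $p=2$. Taking $r=2$ shows that the DKP condition cannot be imposed on $\partial_tA$ alone.

**Theorem 5.** Let $A$ be Hermitian and elliptic on the upper half-space, with $[A]<\infty$. Then bounded weak solutions satisfy
$$\iint_{\hat Q}|\nabla u|^2\,t\,dt\,dx\lesssim\|u\|_\infty^2|Q|.$$
If $A$ is real symmetric and $m=1$, its elliptic measure is in $A_\infty$.

By (1), this extends the symmetric case of [U3] to all dimensions. We do not recover Ulmer's nonsymmetric results, or the DKP results in which $A$ is not uniformly close to a $t$-independent matrix.

**Method and credits.** When $\|\mathcal E\|_*=\infty$, the argument of [AA, R] no longer bounds $S\mathcal E$ on $\mathcal N$. We construct a smaller space $X$ on which $S$ and $\mathcal E$ are separately bounded. The splitting of $S$ is from [AA], and the $T(b)$ argument follows [AHLMT, AKM, AAM2]. The decomposition into step functions is modelled on [CRS] and on Dudley's chaining. Reflected coefficients are used as in [AM]. The counterexample refines the constructions of [CFK, MM].

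## 2. Preliminaries

Let $Y=L_2(dt\,dx/|t|)$ and $\mathbf L=L_2(\mathbb R^{1+n})$. Define the layers $I_j=\{2^{j-1}<|t|\le2^j\}$ and put $|f|_j=\|1_{I_j}f\|_Y$. Then
$$\sup_j|f|_j\lesssim\|f\|_{\mathcal N}\lesssim\|f\|_Y,\qquad\lim_{j\to+\infty}|f|_j=0\quad(f\in\mathcal N).\tag{2}$$
The limit follows by dominated convergence, since $f_P\le f^*$ on $P$ and $f_P^2\le\|f\|_{\mathcal N}^2/|P|$.

For $k\in\mathbb Z^n$ write $P+k=P+k\ell(P)$ and $\langle k\rangle=1+|k|$. Comparing level sets and using Carleson's lemma gives
$$\big\|\sup_{P\ni x}f_{P+k}\big\|_2\lesssim\langle k\rangle^{n/2}\|f\|_{\mathcal N},\qquad\sum_Pc_P|P|f_{P+k}^2\lesssim\langle k\rangle^n\|c\|_{\mathcal C}\|f\|_{\mathcal N}^2.\tag{3}$$

Let $\Psi$ be the class of holomorphic functions, on a bisector around the spectrum of $T$, with power decay at $0$ and $\infty$. We use three known results.

**(F1)** [AKM, AAM2] The operator $T$ is bisectorial with a bounded holomorphic functional calculus, and $L_2=\ker T\oplus\mathcal H$. For $\psi\in\Psi$,
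$$\|\psi(tT)h\|_Y\lesssim\|h\|_2,\qquad\Big\|\int_0^\infty\psi(tT)g_t\frac{dt}t\Big\|_2\lesssim\|g\|_Y.$$
The resolvents $R_t=(1+itT)^{-1}$ satisfy $\|1_UR_t1_V\|\lesssim_M(1+\operatorname{dist}(U,V)/|t|)^{-M}$ for all $M$. The projections $\chi^\pm$ depend norm continuously on $B_0\in L_\infty$. On $\ker T$ we have $e^{-t\Lambda}=R_t=I$.

**(F2)** [AA] For $h\in\mathcal H$, $\|e^{-|t|\Lambda}h\|_{\mathcal N}\lesssim\|h\|_2$.

**(F3)** [R, Theorem 1.3 and Proposition 1.4] Let $|\alpha|<1$. Then $C_0:\mathcal H^{-\sigma}\to\mathcal L_\alpha$ is bounded. For any elliptic $A$, the trace map is bounded from solutions in $\mathcal L_\alpha$ to $\mathcal H^{-\sigma}$.

**An exponent $q>2$.** Choose $c>0$ with $\|I-B_0/c\|_\infty<1$, and put $U=ictD(1+ictD)^{-1}$. Then
$$R_t=(I-U(I-B_0/c))^{-1}(I-U).$$
The operator $U$ is an $L_2$ contraction and a Mikhlin multiplier, uniformly in $t$. By interpolation and a Neumann series, $R_t$ is uniformly bounded on $L_q$ for some $q=q(n,m,\kappa)>2$. The projection $\mathbb P=\chi^++\chi^-$ is the strong limit of $I-R_t$ as $t\to\infty$, so it too is bounded on $L_q$. We fix this $q$.

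**The Green operator.** Let $\Pi$ be the orthogonal projection onto $\mathcal H$. On $L_2(\mathbb R;\mathcal H)$ the Fourier multiplier $\partial_tD^{-1}$ is skew-adjoint, while $\Pi B$ is bounded and strictly accretive. Hence $G_B=(\partial_tD^{-1}+\Pi B)^{-1}\Pi$ is bounded on $\mathbf L$. The field $f=G_BF$ is the unique element of $L_2(\mathbb R;\mathcal H)$ satisfying
$$(\partial_t+DB)f=DF.$$
Put $\rho=\operatorname{diag}(I,-I)$ and $B^\dagger=\rho B^*\rho=\widehat{A^*}$. Uniqueness and $\rho D=-D\rho$ give
$$G_B-G_{B'}=G_{B'}(B'-B)G_B=G_B(B'-B)G_{B'},\qquad G_B^*=\rho G_{B^\dagger}\rho.\tag{4}$$
On $\mathbf L$, the operator $S$ is $G_{B_0}B_0$, the multiplier $T(i\tau+T)^{-1}$ in $t$. So for every elliptic $B$,
$$(I-S\mathcal E)^{-1}=I+G_B(B_0-B)\quad\text{on }\mathbf L.\tag{5}$$

## 3. The space $X$ and its multipliers

A strongly measurable family $(\Theta_t)_{t>0}$ of operators on $L_2(\mathbb R^n)$ is *local*, with constant $M$, if
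$$\|1_P\Theta_t1_{P+k}\|\le M\langle k\rangle^{-2n-2}\qquad\text{for }\ell(P)/2<t\le\ell(P).$$
Local families are uniformly bounded on $L_2$ and closed under composition. By (3), they act boundedly on $\mathcal N$.

A local family is a *test family*, with constant $M$, if in addition
$$\iint_{\hat Q}|\Theta_th|^2\frac{dt\,dx}t\le M^2|Q|^{1-2/q}\|h\|_q^2\tag{6}$$
for all dyadic $Q$ and all $h\in L_q$ supported in $Q$. Let $|\Theta|$ be the least such $M$. By Hölder's inequality, a local family with $\|\Theta_th\|_Y\lesssim\|h\|_2$ is a test family.

Define
$$\|f\|_X=\|f\|_{\mathcal N}+\sup_{1\le\lambda\le2}\|f_{\lambda t}-f_t\|_Y+\sup_{|\Theta|\le1}\|\Theta_{|t|}f_t\|_Y.$$
Then $X$ is a Banach space with $Y\subset X\subset\mathcal N$, and it is the direct sum of its upper and lower halves. Iteration gives
$$\|f_{\lambda t}-f_t\|_Y\lesssim(1+|\log\lambda|)\|f\|_X\qquad(\lambda>0).\tag{7}$$

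Let $\mathfrak M$ be the Banach algebra of bounded pointwise multipliers of $X$, with norm $\|E\|_\infty+\|E\|_{X\to X}$. It contains all bounded $t$-independent matrices $a$, since $|\Theta a|\le\|a\|_\infty|\Theta|$. The space $X$ is also invariant under complex conjugation. Hence membership in $\mathfrak M$ can be checked entrywise, and $\mathfrak M$ is closed under adjoints.

**Proposition 6.** $\|E\|_{\mathfrak M}\lesssim\|E\|_\diamond$.

We need a lemma. Let $\mathcal F$ be a family of dyadic subcubes of $Q$ containing $Q$. For $P\in\mathcal F$, let $\Omega_P$ be the set of points for which $\hat P$ is the smallest box from $\mathcal F$ containing them. These regions partition $\hat Q$.

Let $\mathcal M$ be the Hardy–Littlewood maximal operator. Carleson's lemma and Kolmogorov's inequality give
$$\sum_{P\in\mathcal F}|P|\inf_P(\mathcal M|h|^q)^{2/q}\lesssim\operatorname{pack}\mathcal F\;|Q|^{1-2/q}\|h\|_q^2.\tag{8}$$

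**Lemma 7.** Let $\Theta$ be local with constant $1$, and let $h\in L_2\cap L_q$. Suppose $|g^P(t,x)|\le|h(x)|$ and $g^P=0$ on $\Omega_P$. Then
$$\sum_{P\in\mathcal F}\iint_{\Omega_P}|\Theta_tg_t^P|^2\frac{dt\,dx}t\lesssim\operatorname{pack}\mathcal F\;|Q|^{1-2/q}\|h\|_q^2.$$

*Proof.* Let $W_V\subset\Omega_P$ and $\ell(V)/2<t\le\ell(V)$. By Cauchy–Schwarz,
$$\|1_V\Theta_tg_t^P\|_2^2\lesssim\sum_{k:\,W_{V+k}\not\subset\Omega_P}\langle k\rangle^{-2n-2}\|1_{V+k}h\|_2^2.$$
For each $k$ in this sum, some $P'\in\mathcal F$ with $\ell(P')\ge t$ contains exactly one of $V$ and $V+k$. Thus $\operatorname{dist}(y,\partial P')\lesssim t\langle k\rangle$ for $y\in V+k$.

Sum over $V$ and integrate in $t$. The left side of the lemma is at most a constant times $\sum_{P'\in\mathcal F}\int\omega_{P'}|h|^2$, where
$$\omega_P(y)=\int_0^{\ell(P)}(1+d/t)^{-n-2}\frac{dt}t,\qquad d=\operatorname{dist}(y,\partial P).$$
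We have $\omega_P\lesssim\log(2\ell(P)/d)$ for $d\le\ell(P)$, and $\omega_P\lesssim(\ell(P)/d)^{n+2}$ otherwise. Hölder's inequality gives $\int\omega_P|h|^2\lesssim|P|\inf_P(\mathcal M|h|^q)^{2/q}$. Now apply (8). ∎

Taking $\mathcal F=\{Q\}$ shows that (6) extends, up to a constant, to all $h\in L_2\cap L_q$.

*Proof of Proposition 6.* We work on $t>0$ and treat the three summands in $\|E\|_\diamond$ separately.

*Carleson terms.* By (3), $\|Ef\|_Y\lesssim\|E\|_*\|f\|_{\mathcal N}$. This suffices, because $Y\subset X$.

*DKP terms.* Let $o_P$ be the oscillation of $E$ on $W_P$ and its adjacent boxes. Then $\|(o_P^2)\|_{\mathcal C}\lesssim\|t\nabla E\|_*^2$. By (3), this controls $(E_{\lambda t}-E_t)f_t$ in $Y$, and hence the second term of $\|Ef\|_X$.

For the third term, replace $E$ by its average $e_P$ on each $W_P$. The error is a Carleson term. On $W_P$,
$$\Theta_t(Ef)=\Theta_t(e_Pf)+\sum_k\Theta_t\big(1_{P+k}(e_{P+k}-e_P)f\big).$$
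Expanding $e_P$ in matrix units bounds the first part in $Y$ by $C\|E\|_\infty\|f\|_X$. For the second, join $P$ to $P+k$ by $O(|k|)$ neighbouring cubes and use (3). The resulting bound is
$$C\sum_k\langle k\rangle^{-2n-2}\langle k\rangle^{1+n/2}\|t\nabla E\|_*\|f\|_{\mathcal N}\lesssim\|t\nabla E\|_*\|f\|_{\mathcal N}.$$

*Step functions.* Suppose $\mathcal F$ controls $E$ at level $0$. We claim that
$$\|E\|_{\mathfrak M}\lesssim(1+\operatorname{pack}\mathcal F)^{1/2}\|E\|_\infty.\tag{9}$$
Normalize $\|E\|_\infty=1$. Bounded functions supported on $\bigcup_{\mathcal F}W_P$ are Carleson terms of the required size. So we may replace $E$ on each such $W_P$ by $E(\ell(P)/2,x)$.

After this change, $E$ jumps along vertical lines only at the tops of these boxes. For $1\le\lambda\le2$, the difference $E_{\lambda t}-E_t$ is therefore supported on $\bigcup_{\mathcal F}W_P$. This handles the second term of the norm.

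It remains to prove (6) for $\Theta E$. Fix $Q$ and use the family $\{Q\}\cup\{P\in\mathcal F:P\subset Q\}$. On each region $\Omega_P$ we have $E=a_P(x)$ with $|a_P|\le1$. Write
$$\Theta_t(E_th)=\Theta_t(1_Pa_Ph)+\Theta_t\big((E_t-1_Pa_P)h\big).$$
The first terms are summed by (6) and (8), and the second by Lemma 7. This proves (9).

*Terms with $[E]<\infty$.* Let $\lambda_k=2^{1-k}\|E\|_\infty$. Choose $\mathcal F_k$ controlling $E$ at level $\lambda_k$, with $\operatorname{pack}\mathcal F_k\le2N_E(\lambda_k)$ and $\mathcal F_0=\emptyset$.

On each maximal vertical segment avoiding the boxes $W_P$, $P\in\mathcal F_k$, replace $E$ by its value at the point $t=2^j$ of that segment with $|j|$ least. Call the result $E^k$. Then $\|E^k-E\|_\infty\le\lambda_k$, and $E^0$ is $t$-independent. Moreover, $\mathcal F_k\cup\mathcal F_{k-1}$ controls $E^k-E^{k-1}$ at level $0$. By (9) and the monotonicity of $N_E$,
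$$\|E\|_{\mathfrak M}\lesssim\sum_{k\ge0}\lambda_k(1+N_E(\lambda_k))^{1/2}\lesssim\|E\|_\infty+[E].\qquad∎$$

In particular, the cutoffs $1_{|t|<a}$ are bounded in $\mathfrak M$, uniformly in $a$.

*Proof of (1).* Since $N_E(\lambda)=0$ for $\lambda\ge2\|E\|_\infty$, it suffices to show
$$N_E(\lambda)\le(V_p(E)/\lambda)^p\qquad\text{and}\qquad N_E(\lambda)\le1+\mu(E)/\lambda.$$

The function $v(t)=V_p(E|_{(0,t]})^p$ is nondecreasing, and $\|E_t-E_s\|_\infty^p\le v(t)-v(s)$ for $s<t$. Removing at most $(V_p(E)/\lambda)^p$ points leaves intervals on which $v$ varies by at most $\lambda^p$. Take all $P$ whose box $W_P$ meets one of these heights. This gives the first bound.

For the second, put $v_P=\ell(P)\sup_{W_P}|\partial_tE|$. Select all cubes of side $2^J$. Inside each selected $Q$, select the maximal $P\subsetneq Q$ with $\sum_{P\subset P'\subsetneq Q}v_{P'}>\lambda$, and repeat.

The cubes selected directly inside $Q$ have total measure at most $\lambda^{-1}\sum v_{P'}|P'|$. Here the sum is over those $P'$ whose smallest strictly larger selected cube is $Q$. So the family has packing constant at most $1+\mu(E)/\lambda$, and it controls $E$ at level $\lambda$ below height $2^J$. Take a diagonal limit of these families as $J\to\infty$. ∎

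## 4. The operator $S$ is bounded on $X$

**Lemma 8.** Let $|\Theta|\le1$. Then $\|\Theta_tR_th\|_Y\lesssim\|h\|_2$ for $h\in\mathcal H$, and $|\Theta R|\lesssim1$.

*Proof.* The family $U_t=\Theta_tR_t$ is local. So $\gamma_t(x)w=(U_tw)(x)$ is defined for constant vectors $w$, and $|\gamma_t|^2$ has bounded averages on dyadic cubes of scale $t$. Let $\mathbb E_t$ be dyadic averaging at that scale, and let $\Gamma_t=(1-t^2\Delta)^{-1}$.

*Principal part.* For $g\in\mathcal H$ write
$$U_tg-\gamma_t\mathbb E_tg=U_t(I-\Gamma_t)g+(U_t-\gamma_t\mathbb E_t)\Gamma_tg-\gamma_t\mathbb E_t(I-\Gamma_t)g.$$
We have $(I-\Gamma_t)g=tD(tD\Gamma_tg)$, and $R_ttD=-i(I-R_t)B_0^{-1}$ is bounded. So the first term has norm $O(\|t\nabla\Gamma_tg\|_2)$. The second has the same bound, by locality and Poincaré's inequality. For the third, use the standard estimate $\|\mathbb E_t(I-\Gamma_t)g\|_Y\lesssim\|g\|_2$ from [AKM, §5]. Thus
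$$\|U_tg-\gamma_t\mathbb E_tg\|_Y\lesssim\|g\|_2\qquad(g\in\mathcal H).\tag{10}$$
The first assertion follows from Carleson's theorem once we show that $|\gamma_t|^2dt\,dx/t$ is a Carleson measure.

*Test functions.* Fix $Q$ and a unit vector $w$. Let $L$ be an affine function vanishing at the centre of $Q$, with $DL=w$. Let $\eta$ be a standard cutoff equal to $1$ on $Q$ and supported in $2Q$. For small $\vartheta>0$ put
$$b=R_{\vartheta\ell(Q)}D(\eta L)\in\mathcal H.$$
Then $\|b\|_q\lesssim|Q|^{1/q}$ and $\|b\|_2+\vartheta\ell(Q)\|Tb\|_2\lesssim|Q|^{1/2}$.

On $Q$ we have $b-w=-i\vartheta\ell(Q)DB_0b$. Test this against a cutoff supported in $Q$ and equal to $1$ outside a boundary strip of width $\vartheta^{2/3}\ell(Q)$. This shows that the mean of $b$ on $Q$ is $w+O(\vartheta^{1/3})$. Fix $\vartheta$ so that the error is at most $1/2$.

Since $U_tb=\Theta_tb-itU_tTb$, estimates (6) and (10) give
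$$\iint_{\hat Q}|\gamma_t\mathbb E_tb|^2\frac{dt\,dx}t\lesssim|Q|.\tag{11}$$

*Stopping time.* Remove the maximal dyadic $P\subset Q$ on which the mean of $|b|$ exceeds $M$, or the mean of $\operatorname{Re}(b,w)$ is below $1/4$. If $G$ is the remaining subset of $Q$, then
$$|Q|/2\le|Q|/4+C|Q|^{1/2}\big(|G|+CM^{-2}|Q|\big)^{1/2}.$$
So $|G|\gtrsim|Q|$ for a fixed large $M$. On $\hat Q\setminus\bigcup\hat P$ we have $|\mathbb E_tb|\le M$ and $\operatorname{Re}(\mathbb E_tb,w)\ge1/4$.

Write a row of $\gamma_t(x)$ as $(\cdot,\nu)$. Restrict the measure $|\nu|^2dt\,dx/t$ to the set where $|\nu/|\nu|-w|\le1/(8M)$. On the part of this set in $\hat Q\setminus\bigcup\hat P$, we have $|\nu|\le8|\gamma_t\mathbb E_tb|$. By (11), that part has mass $O(|Q|)$. Iterating in the removed cubes and summing a geometric series shows that the restricted measure is Carleson. Finitely many $w$ cover all directions. This proves the first assertion.

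Finally, $U_th=U_t\mathbb Ph+\Theta_t(I-\mathbb P)h$. The first assertion and the $L_q$ bound for $\mathbb P$ give (6) for $U$. ∎

By (F1), $R_{\lambda t}-R_t$ is a test family, uniformly for $1\le\lambda\le2$. Lemma 8 therefore shows that $f_t\mapsto R_{|t|}f_t$ is bounded on $X$. Also $e^{-t\Lambda}-R_t=\psi(tT)$ with $\psi\in\Psi$. So Lemma 8, (F1) and (F2) give
$$\|e^{-|t|\Lambda}h\|_X+\|C_0h\|_X\lesssim\|h\|_2\qquad(h\in\mathcal H).\tag{12}$$

**Proposition 9.** For $f\in X$, the limit $Sf=\lim_{J\to\infty}S(1_{2^{-J}<|t|\le2^J}f)$ exists in $L_2$ on each layer, and $\|Sf\|_X\lesssim\|f\|_X$. Moreover, there is $\tau(f)\in\mathcal H$ such that $\|\tau(f)\|_2\lesssim\|f\|_X$ and $|Sf-\tau(f)|_j\to0$ as $j\to-\infty$.

*Proof.* Assume that $f$ is supported in $t>0$. The lower half is treated in the same way.

*Step 1: square functions.* We claim that for $\psi\in\Psi$,
$$\|\psi(tT)f_t\|_Y\lesssim\|f\|_X.\tag{13}$$
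The family $\Xi_t=tT(1+t^2T^2)^{-1}$ is a test family, and
$$\psi(tT)=2\int_0^\infty\psi(tT)\Xi_{\lambda t}^2\frac{d\lambda}\lambda,\qquad\|\psi(tT)\Xi_{\lambda t}\|\lesssim\min(\lambda,1/\lambda)^a$$
for some $a>0$. By (7), $\|\Xi_{\lambda t}f_t\|_Y\lesssim(1+|\log\lambda|)\|f\|_X$. Integrating in $\lambda$ proves (13).

We have $sK(-s)=\psi(sT)^2$ with $\psi(sT)=(s\Lambda)^{1/2}e^{-s\Lambda/2}\chi^-$. So, by (13) and (F1),
$$\tau(f)=\int_0^\infty K(-s)f_s\,ds$$
converges in $\mathcal H$ and has norm $O(\|f\|_X)$.

*Step 2: subtracting the trace.* For $g$ supported in finitely many layers, put $Zg=Sg-e^{-|t|\Lambda}\tau(g)$. Its kernel is $K(t-s)-e^{-|t|\Lambda}K(-s)$. This vanishes for $ts<0$. It has norm $O(1/t)$ for $0<s\le t/2$, and $O(t/s^2)$ for $s\ge2t>0$. Using the boundedness of $S$ on $\mathbf L$ for neighbouring layers, we obtain
$$|Z(1_{I_l}g)|_j\lesssim2^{-|j-l|}|g|_l.\tag{14}$$
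So $Z$ extends to all $g$ with bounded layer norms. This proves that the limit $Sf$ exists.

Let $c\in L_2(\mathbb R^n)$. For $0<a<t<b$, direct integration gives
$$S(1_{(a,b)}c)_t=\mathbb Pc-k(t-a)c+k(t-b)c,\qquad\tau(1_{(a,b)}c)=(e^{-a\Lambda}-e^{-b\Lambda})\chi^-c.$$
Letting $a\to0$ and $b\to\infty$ gives $Z(1_{t>0}c)=(I-e^{-t\Lambda})c$ for $t>0$.

Let $c_j$ be the $dt/t$-average of $f_t$ over $(2^{j-1},2^j]$. On that interval,
$$Zf-(I-e^{-t\Lambda})f=Z(f-1_{t>0}c_j)-(I-e^{-t\Lambda})(f-c_j).$$
By (7), $\sum_j|f-1_{t>0}c_j|_{j+l}^2\lesssim(1+|l|)^2\|f\|_X^2$. Hence (14) shows that $Zf-(I-e^{-t\Lambda})f$ has $Y$-norm $O(\|f\|_X)$. Using (13) once more,
$$Sf=e^{-|t|\Lambda}\tau(f)+(I-R_{|t|})f+r,\qquad\|r\|_Y\lesssim\|f\|_X.\tag{15}$$
All three terms are bounded in $X$.

*Step 3: convergence to the trace.* By (15), it suffices to show that $|(I-R_t)f|_j\to0$ as $j\to-\infty$. Suppose instead that this quantity exceeds some $c>0$ for arbitrarily negative $j$.

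Since $R_s\to I$ strongly as $s\to0$, we can choose such indices $j_i$, and numbers $s_i$, with
$$2^{j_{i+1}}<s_i<2^{j_i-1},\qquad|(I-R_{s_i})f|_{j_i}\le c/2.$$
Put $\Theta_t=R_{s_i}-R_t$ on $I_{j_i}$, and $\Theta_t=0$ elsewhere. This family is local.

For disjoint intervals $(s_i,t_i)$, the symbol of $\sum_i\pm(R_{s_i}-R_{t_i})$ is bounded on the bisector by $\int_0^\infty|z||1+isz|^{-2}ds\lesssim1$. Averaging over signs gives $\sum_i\|(R_{s_i}-R_{t_i})h\|_2^2\lesssim\|h\|_2^2$. Thus $\Theta$ is a test family. But $|\Theta f|_{j_i}\ge c/2$ for all $i$, which contradicts $f\in X$. ∎

## 5. Proof of Theorem 1

### 5.1 Regular coefficients

Put $X_{-1}=X$, and $X_\alpha=\mathcal L_\alpha$ for $-1<\alpha\le0$. Put $\mathfrak M_{\pm1}=\mathfrak M$, and $\mathfrak M_\alpha=L_\infty$ for $|\alpha|<1$.

For $\alpha\le0$, call an elliptic $B\in\mathfrak M_\alpha$ *$\alpha$-regular* if, for some $M$,
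$$\|G_BF\|_{X_\alpha}\le M\|F\|_{X_\alpha}\qquad(F\in X_\alpha\cap\mathbf L).$$
For $\alpha>0$, call $B$ $\alpha$-regular if $B^\dagger$ is $(-\alpha)$-regular. By (4), when $|\alpha|<1$ regularity means that $G_B$ is bounded on $\mathcal L_\alpha$.

Fix a smooth $\eta$ equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Put $\eta_L(t)=\eta(t/L)$.

**Lemma 10.** Let $B$ be $\alpha$-regular, with $\alpha\le0$. Let $u\in L_2((-2L,2L);\mathcal H)$ satisfy $(\partial_t+DB)u=0$ on $|t|<2L$. Then $\|\eta_Lu\|_{X_\alpha}\le C_L\|u\|_2$. If $\alpha=-1$, then, uniformly in $L$,
$$\|\eta_Lu\|_X\lesssim\|1_{L<|t|<2L}u\|_Y.$$

*Proof.* Use the reference matrix $B_0=I$. The field $g=(I-S\mathcal E)(\eta_Lu)$ lies in $L_2(\mathbb R;\mathcal H)$ and satisfies $(\partial_t+D)g=e$, where $e=\eta_L'u$. The Fourier transform in $x$ gives $g_t=\int k(t-s)e_s\,ds$. By (5), it suffices to estimate $g$ in $X_\alpha$.

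Put $\beta=\int\|e_s\|_2\,ds\lesssim\|1_{L<|t|<2L}u\|_Y$. Then $\|g_t\|_2\lesssim\beta$. Together with the bound for $g$ in $\mathbf L$, this settles the case $\alpha>-1$.

For $\alpha=-1$, write
$$g=1_{|t|<L/2}\,e^{-|t|\Lambda}g_0+1_{|t|>4L}\,C_0\Big(\int e_s\,ds\Big)+r.$$
The kernel estimates give $\|r_t\|_2\lesssim\beta\min(|t|/L,L/|t|)$. So $\|r\|_Y\lesssim\beta$, and (12) gives $\|g\|_X\lesssim\beta$. ∎

**Lemma 11.**

(a) Coefficients that are both $1$-regular and $(-1)$-regular are $\alpha$-regular for all $\alpha$. This includes $\hat A_0$ for every $t$-independent $\kappa$-elliptic $A_0$.

(b) Regularity is open in $\mathfrak M_\alpha$, with a radius depending only on the regularity and ellipticity constants.

(c) Let $B$ be elliptic, with $B=B^0$ for $|t|<\delta$ and $B=B^\infty$ for $|t|>1/\delta$. If $B^0$ and $B^\infty$ are $\alpha$-regular, then so is $B$.

*Proof.* (a) The inclusions $Y\subset X\subset\mathcal N$ and duality give $\|1_{I_j}G_B1_{I_l}\|_{\mathbf L\to\mathbf L}\lesssim2^{-|j-l|/2}$. Schur's test then gives boundedness on $\mathcal L_\alpha$ for $|\alpha|<1$. The last assertion follows from Proposition 9.

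In (b) and (c) we may assume $\alpha\le0$.

(b) If $B'$ is regular and $B$ is close to it, the series $G_B=\sum_{i\ge0}(G_{B'}(B'-B))^iG_{B'}$ converges in both $\mathbf L$ and $X_\alpha$.

(c) The middle part of $B$ has finite $*$-norm, so $B\in\mathfrak M_\alpha$. Let $F\in\mathbf L$ with $\|F\|_{X_\alpha}=1$. Let $f,f^0,f^\infty$ be its images under $G_B,G_{B^0},G_{B^\infty}$.

Elements of $X_\alpha$ are square integrable on bounded slabs. Since $f-f^\infty=G_B(B^\infty-B)f^\infty$, it follows that $\|f-f^\infty\|_{\mathbf L}\lesssim1$. Therefore
$$\|1_{|t|>\delta/2}f\|_{X_\alpha}+\|1_{|t|<\delta}f\|_{\mathbf L}\lesssim1.$$
On $|t|<\delta$, the difference $f-f^0$ solves the homogeneous equation for $B^0$. Lemma 10 with $L=\delta/2$ bounds the remaining part of $f$. ∎

Now assume $H(\alpha,\varepsilon)$. The algebra $\mathfrak M_\alpha$ contains the $t$-independent matrices. Proposition 6 and a Neumann series for $a^{-1}$ therefore give
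$$\|\widehat{A_i+E_i}-\hat A_i\|_{\mathfrak M_\alpha}\lesssim\varepsilon\qquad(i=0,\infty).$$
By Lemma 11, $B$ is $\alpha$-regular, and so are the even extensions of its two halves. Theorem 1 follows from the next proposition.

### 5.2 From regularity to the Cauchy formula

**Proposition 12.** Let $B$ be $\alpha$-regular. If $\alpha=1$, assume also that the even extensions of both halves of $B$ are $1$-regular. Then the conclusions of Theorem 1 hold.

*Proof.* For $h\in\mathcal H^{-1/2}$ define $Ch=(I-S\mathcal E)^{-1}C_0h\in\mathbf L$. Then
$$(\partial_t+DB)Ch=\delta_0\otimes h.\tag{16}$$
In each case we prove boundedness of $C$, boundedness of traces, and uniqueness for the jump problem. The reproducing formula and the norm equivalence then follow by extending a solution by zero.

*Case $\alpha=-1$.* By (5) and (12), $C$ extends boundedly from $\mathcal H$ to $X$. The identity $Ch=C_0h+S\mathcal ECh$ and Proposition 9 give the traces $\pm\chi^\pm h+\tau(\mathcal ECh)$, in the stated sense.

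Let $f\in\mathcal N$ be a solution in both half-spaces. It is square integrable on bounded slabs, so the equation gives distributional traces. By (2), these lie in $\mathcal H$ and have norm $O(\|f\|_{\mathcal N})$.

The field $u=f-C(f_{0+}-f_{0-})\in\mathcal N$ solves the equation across $t=0$. Lemma 10 and (2) give $\|\eta_Lu\|_X\to0$ as $L\to\infty$. Thus $u=0$.

*Case $|\alpha|<1$.* By (5) and density, $I-S\mathcal E$ is invertible on $\mathcal L_\alpha$, for any reference matrix. So (F3) gives boundedness of $C$ and of traces.

Suppose $u\in\mathcal L_\alpha$ is a solution in both half-spaces with zero jump. Take $B_0=I$. Then $w=(I-S\mathcal E)u\in\mathcal L_\alpha$ is $\mathcal H$-valued and satisfies $(\partial_t+D)w=0$ on $\mathbb R^{1+n}$. Its Fourier transform in $x$ is a combination of $e^{\pm t|\xi|}$, so $w=0$. Hence $u=0$.

*Case $\alpha=1$: a Green identity.* Let $f\in\mathcal L_1$ be a solution for $t>0$. Suppose $g\in\mathcal N$ has trace $\varphi\in\mathcal H$ and satisfies
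$$(-\partial_t+DB^*)g=DF\quad(t>0),\qquad F\in Y.\tag{17}$$
Put $z_t=\int_0^t(B^*g-F)\,ds$. Then $g_t=\varphi+Dz_t$ and $\|z_t\|_2\lesssim t(\|g\|_{\mathcal N}+\|F\|_Y)$. Mollification in $x$ justifies the identity $\partial_t(f,z)=(Bf,\varphi)-(f,F)$. So for $\zeta\in C_c^\infty(0,\infty)$,
$$\int\zeta\,(Bf,\varphi)\,dt=\int\zeta\,(f,F)\,dt-\int\zeta'\,(f,z)\,dt.\tag{18}$$

We claim that every $\varphi\in\mathcal H$ occurs in (17), with $\|g\|_{\mathcal N}+\|F\|_Y\lesssim\|\varphi\|_2$. Apply the case $\alpha=-1$ to $B^\dagger(|t|)$ and conjugate by $\rho$. This gives $\tilde g\in X$ with jump $\varphi$ and $(-\partial_t+DB^*(|t|))\tilde g=0$ for $t\ne0$.

For $t>0$ put $w_t=\tilde g_{-t}$ and $g_t=\tilde g_t-3w_t+2w_{2t}$. Then $g$ has trace $\varphi$ and satisfies (17) with
$$F_t=4(B_{2t}^*w_{2t}-B_t^*w_t)+2B_t^*(w_{2t}-w_t).$$
Both $w$ and $B^*w$ have $X$-norm $O(\|\varphi\|_2)$. So $\|F\|_Y\lesssim\|\varphi\|_2$, which proves the claim.

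*Traces.* In (18), take $\zeta=1$ on $[a,b]$, supported in $[a/2,2b]$, with $|\zeta'|\lesssim1/t$. Cauchy–Schwarz gives
$$\Big\|\int_a^b\Pi Bf\,dt\Big\|_2^2\lesssim\int_{a/2}^{2b}\|f_t\|_2^2\,t\,dt.$$
Hence $v_t=\int_t^\infty\Pi Bf\,ds$ converges and is continuous on $[0,\infty)$, with $\|v_t\|_2\lesssim\|f\|_{\mathcal L_1}$. The distribution $f_t-Dv_t$ is constant in $t$ and tends to $0$ along a sequence $t\to\infty$. Thus $f_t=Dv_t$, which gives the trace in $\mathcal H^{-1}$. In the lower half-space use $v_t=-\int_{-\infty}^t\Pi Bf\,ds$.

*Uniqueness.* Let $f\in\mathcal L_1$ be a solution in both half-spaces, and let $F\in Y\cap\mathbf L$. The field $g=G_B^*F$ lies in $X$ and satisfies (17) on the whole line. Passing to the limit in (18) on each side gives
$$\int_{\mathbb R}(f,F)\,dt=(v_{0+}-v_{0-},g_0).$$
Since $D$ is injective on $\mathcal H$, a zero jump forces $f=0$.

*Boundedness.* Let $h=Dv\in\mathcal H^{-1}\cap\mathcal H^{-1/2}$ with $v\in\mathcal H$. Put $\theta_s=s^{-1}1_{(s,2s)}$. As $s\to0$,
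$$G_B(\theta_s\otimes v)=(I-S\mathcal E)^{-1}(\theta_s*C_0h)\to Ch\quad\text{in }\mathbf L.$$
For $F\in Y\cap\mathbf L$, (2) gives
$$|(G_B(\theta_s\otimes v),F)|\lesssim\|v\|_2\|G_B^*F\|_{\mathcal N}\lesssim\|v\|_2\|F\|_Y.$$
So $\|Ch\|_{\mathcal L_1}\lesssim\|h\|_{\dot H^{-1}}$. The jump is $h$ by (16). This persists for all $h\in\mathcal H^{-1}$ by continuity of the traces. ∎

## 6. Proof of Theorem 2

Extend $B$ by $B^\sharp(t)=\rho B(-t)\rho$ for $t<0$, and put $(\mathcal Jf)_t=\rho f_{-t}$. The operator $\mathcal J$ anticommutes with both $D$ and $\partial_t+DB^\sharp$. It therefore commutes with $G_{B^\sharp}$.

We first show that $B_0^\sharp$ is $(-1)$-regular when $A_0$ is Hermitian, block diagonal or constant. Let $B^\theta$ correspond to $(1-\theta)I+\theta A_0$, for $0\le\theta\le1$. For these three classes, [AAM1] proves the Rellich estimates
$$\|h\|_2\approx\|h_\perp\|_2\approx\|h_\parallel\|_2\qquad(h\in\chi^+\mathcal H).\tag{19}$$
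They are uniform in $\theta$, by compactness and the continuity of $\chi^+$. In the Hermitian case the constants depend only on $\kappa$.

Suppose $(B^\theta)^\sharp$ is $(-1)$-regular. We bound its constant independently of $\theta$. It suffices to consider $F\in X\cap\mathbf L$ with $\mathcal JF=\pm F$. Put $f=G_{(B^\theta)^\sharp}F$ and $f'=G_{B^\theta}F$.

By (4) and Proposition 9, each of $f,f'$ has the same trace from both sides. Since $\mathcal Jf=\pm f$, either the normal or the tangential part of $f_0$ vanishes. By Theorem 1 for $B^\theta$, we have $f-f'=C_0h$ on $t>0$, where $h=f_0-f_0'\in\chi^+\mathcal H$. Thus (19) gives
$$\|h\|_2\lesssim\|f_0'\|_2\lesssim\|F\|_X.$$
By (12) and symmetry, $\|f\|_X\lesssim\|F\|_X$, uniformly in $\theta$.

Regularity holds at $\theta=0$, so Lemma 11(b) carries it to $\theta=1$ in finitely many steps. The three classes are closed under adjoints. By Lemma 11(a), $B_0^\sharp$ is therefore $\alpha$-regular for all $\alpha$, and the same holds for $B_\infty^\sharp$. By Lemma 11(b) and (c), $B^\sharp$ is $\alpha$-regular. The even extensions of its halves come from coefficients satisfying $H(\alpha,\varepsilon)$. So Proposition 12 applies to $B^\sharp$.

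Let $f$ be a solution in the upper half-space, extended by zero. The fields $f\pm\mathcal Jf$ have jumps $2(f_{0+})_\parallel$ and $2(f_{0+})_\perp$. Hence either component controls $\|f\|_{\mathcal L_\alpha}$.

Conversely, if $\rho h=\mp h$, then uniqueness gives $\mathcal JCh=\pm Ch$. So the corresponding component of $(2Ch)_{0+}$ equals $h$. ∎

## 7. Proof of Theorem 5

Let $|u|\le1$. Choose $\mathcal F$ with finite packing constant controlling $A$ at a small level $\lambda$. Fix $Q$, and form the regions $\Omega_P$ of the family $\{Q\}\cup\{P\in\mathcal F:P\subset Q\}$. It suffices to prove
$$\iint_{\Omega_P}|\nabla u|^2\,t\,dt\,dx\lesssim|P|.\tag{20}$$

*A comparison operator.* Put
$$a(x)=A(\ell(P)/2,x),\qquad E=1_{\Omega_P\setminus W_P}(A-a),\qquad A'=a+E.$$
Then $\|E\|_\infty\le\lambda$. Let $P_i$ be the maximal cubes of $\mathcal F$ strictly inside $P$. Adding $P$ and the $P_i$ to a family controlling $A$ gives a family controlling $E$. So $N_E\le N_A+2$, and
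$$\|E\|_\diamond\lesssim\lambda+\int_0^{2\lambda}N_A(s)^{1/2}ds.$$
Fix $\lambda$ small, independently of $P$. By §6, $B'=(\widehat{A'})^\sharp$ is $(-1)$-regular with a uniform constant.

For a vector field $\Phi\in C_c^\infty(\mathbb R_+^{1+n})$, let $w$ be the energy solution of $\operatorname{div}A'\nabla w=\operatorname{div}\Phi$ with zero trace. Extend $w$ oddly, and reflect $A'$ and $\Phi$ accordingly. Direct computation gives
$$\nabla_{A'}w-(\Phi_\perp,0)=G_{B'}\big((0,\Phi_\parallel)-B'(\Phi_\perp,0)\big).$$
So $\|\nabla w\|_{\mathcal N}\lesssim\|\Phi\|_Y$. Since $w$ has zero trace, Poincaré's inequality along the boxes above $x$ also gives $w_V\lesssim\ell(V)(\nabla w)^*(x)$ for a.e. $x\in V$.

*A cutoff.* For small $s>0$, let $\mathcal S$ consist of the cubes $V$ with $W_V\subset\Omega_P\setminus W_P$ and $\ell(V)\ge s$. Call $V\in\mathcal S$ an *edge cube* if $W_V$ touches a box whose cube is not in $\mathcal S$.

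An edge cube either has $\ell(V)<2s$, or its box touches $\partial\hat P$ or some $\partial\hat P_i$. The cubes whose boxes touch one $\partial\hat P_i$ have bounded packing constant and lie in a fixed dilate of $P_i$, and likewise for $P$. The $P_i$ are disjoint, and only boundedly many larger than a given cube lie near it. So the edge cubes have packing constant $O(1)$.

Choose a Lipschitz $\zeta$ supported in the boxes of $\mathcal S$, equal to $1$ on the non-edge boxes, with $|\nabla\zeta|\lesssim1/t$. Since $A'=A$ there and $A$ is Hermitian, the equations for $w$ and $u$ give
$$\iint(\nabla(\zeta u),\Phi)=\iint(A(\nabla\zeta\otimes u),\nabla w)-\iint(A\nabla u,\nabla\zeta\otimes w).$$
By Caccioppoli's inequality and Carleson's lemma, the right side is at most
$$C\sum_{V\text{ edge}}|V|\operatorname*{ess\,inf}_V(\nabla w)^*\lesssim\int_P(\nabla w)^*\lesssim|P|^{1/2}\|\Phi\|_Y.$$
By duality, $\iint|\nabla(\zeta u)|^2t\lesssim|P|$. The edge boxes and $W_P$ contribute $O(|P|)$ by Caccioppoli's inequality. Letting $s\to0$ proves (20).

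For real scalar equations, this Carleson measure estimate for bounded solutions implies $A_\infty$ [KKPT]. ∎

## 8. Proof of Theorem 4

It suffices to obtain bounds $O(\varepsilon)$ for small $\varepsilon$.

**Amplitudes.** For integers $2^l<j<2^{l+1}$, let $d_j$ be the largest power of $2$ dividing $j$, and put
$$a_j=(\varepsilon/l)(d_j/2^l)^{1/2}.$$
Indices $j$ that are powers of $2$ are omitted from the sums and products below. For fixed $l$, each of the $l$ possible values of $d_j$ contributes $\varepsilon^2/(2l^2)$ to $\sum a_j^2$. Hence $\sum a_j^2=\infty$.

Let $\theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For integers $n_j\ge3n_{j-1}$, to be chosen below, define
$$u(s,x)=\prod_j\Big(1+a_j\theta\big(\tfrac{s-j}{d_j}+1\big)\cos n_jx\Big),\qquad v(s,x)=\prod_j\Big(1+a_j\theta\big(\tfrac{s-j}{d_j}\big)\cos n_jx\Big).$$
Only factors with $j<2s$ are nontrivial.

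Let $\beta=\log(u/v)$. Its $j$-th term vanishes for $|s-j|\ge d_j$, has size $O(a_j)$, and has $s$-derivative $O(a_j/d_j)$. The intervals $(j-d_j,j+d_j)$ with equal $d_j$ are disjoint. So for $s,s'\in[2^l,2^{l+1}]$,
$$\|\beta_s-\beta_{s'}\|_\infty\lesssim\frac\varepsilon l\sum_{d\text{ dyadic}}\Big(\frac d{2^l}\Big)^{1/2}\min\Big(1,\frac{|s-s'|}d\Big)\lesssim\frac\varepsilon l\Big(\frac{|s-s'|}{2^l}\Big)^{1/2}.$$
Also $\beta=0$ at $s=2^l$ and for $s\le2$. Since $\sum l^{-2}<\infty$, we get
$$\|\beta\|_\infty+V_2(\beta)\lesssim\varepsilon,\qquad\lim_{s\to\infty}\|\beta_s\|_\infty=0.\tag{21}$$

**Scales.** Let $\varepsilon_k>0$ be small numbers, and let $n_0=1$. For $k=1,2,\dots$ choose successively
$$L_k=1/\varepsilon_k,\qquad t_k=\varepsilon_k/n_{k-1},\qquad n_k\ge\max\big(3n_{k-1},\,e^{L_k}/(\varepsilon_kt_k)\big).$$
Put $s(t)=0$ for $t\ge t_1$, and $s(t)=k-1+\theta(L_k^{-1}\log(t_k/t))$ on $[t_{k+1},t_k]$. Define
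$$\Phi(t,x)=\Big(t\,v(s(t),x),\ \int_0^xu(s(t),y)\,dy\Big).$$
Its Jacobian matrix is $\Phi'=v(\operatorname{diag}(1,e^\beta)+R)$. The nonzero entries of $R$ are
$$R_1=ts'v_s/v,\qquad R_2=tv_x/v,\qquad R_3=\frac{s'}v\int_0^xu_s\,dy.$$

On $[t_{k+1},t_k]$, the product $v$ involves only indices $j<k$. All frequencies of $u_s$ and $u_{ss}$ there have modulus at least $n_k/2$. Hence
$$|R_1|+|t\partial_t\beta|\le C_k/L_k,\qquad|t\partial_tR_1|\le C_k/L_k^2,$$
$$|R_2|+|t\partial_tR_2|\le C_k\,tn_{k-1},\qquad|R_3|+|t\partial_tR_3|\le C_k/(tn_k).$$
The constants $C_k$ are independent of the scales and frequencies. On this interval, $R_1$, $R_3$ and $\partial_t\beta$ vanish for $t<t_ke^{-L_k}$.

It follows that the supremum and the $1$-variation of $R$ on this interval are $O(C_k\varepsilon_k)$. The $r$-th powers of the suprema of $|t\partial_t\beta|+|t\partial_tR|$ over its dyadic layers sum to $O(C_k^r\varepsilon_k^{r-1})$. Choose $\varepsilon_k$ so that all these quantities, and also $\sup tv$ on the interval, are at most $\varepsilon2^{-k}$.

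**The coefficients.** Put $A=(\det\Phi')\,\Phi'^{-1}(\Phi'^{-1})^{\mathsf T}$. This is a smooth function of $(\beta,R)$ near $0$. Variation is unchanged by the monotone reparametrization $s(t)$. So (21) and the estimates above give all the asserted bounds on $A$.

The second component of $\Phi$ is an increasing bijection in $x$. Along its level curves the first component increases, because $\det\Phi'>0$, and it runs from $0$ to $\infty$. Thus $\Phi$ is a quasiconformal diffeomorphism of the half-plane. The weak solutions for $A$ are exactly the harmonic functions composed with $\Phi$.

The boundary homeomorphism $\phi$ of $\Phi$ has as its derivative the Riesz product $\prod_j(1+a_j\cos n_jx)$. This measure is singular, because $n_j\ge3n_{j-1}$ and $\sum a_j^2=\infty$ [Z, Chapter V, §7]. Elliptic measure is the pullback of harmonic measure by $\phi$, so it is singular.

**No solutions in $\mathcal N$.** Let $w$ be a real weak solution with $\nabla w\in\mathcal N$. Write $w=\operatorname{Re}g$, where $g=F\circ\Phi$ and $F$ is holomorphic. Then $|\nabla g|\approx|\nabla w|$.

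Local boundedness of solutions and Poincaré's inequality give $\operatorname{osc}_{W_P}g\lesssim\ell(P)^{1/2}\|\nabla w\|_{\mathcal N}$. So $g$, and hence $F$, is continuous up to the boundary. By (2), $g(0,\cdot)$ has derivative in $L_2$.

The boundary function $g(0,\cdot)\circ\phi^{-1}$ of $F$ therefore has locally bounded variation. Its derivative is a singular measure, since $\phi$ maps a set of full measure onto a null set. By Fatou's theorem, $F'$ has nontangential limit $0$ almost everywhere. By the Luzin–Privalov theorem, $F'=0$. Hence $w$ is constant. Complex solutions split into real and imaginary parts, so the proof is complete. ∎

## References

- [AA] P. Auscher, A. Axelsson, Weighted maximal regularity estimates and solvability of non-smooth elliptic systems I, *Invent. Math.* 184 (2011).
- [AAM1] P. Auscher, A. Axelsson, A. McIntosh, Solvability of elliptic systems with square integrable boundary data, *Ark. Mat.* 48 (2010).
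- [AAM2] P. Auscher, A. Axelsson, A. McIntosh, On a quadratic estimate related to the Kato conjecture and boundary value problems, *Contemp. Math.* 505 (2010).
- [AHLMT] P. Auscher, S. Hofmann, M. Lacey, A. McIntosh, P. Tchamitchian, The solution of the Kato square root problem for second order elliptic operators on $\mathbb R^n$, *Ann. of Math.* 156 (2002).
- [AKM] A. Axelsson, S. Keith, A. McIntosh, Quadratic estimates and functional calculi of perturbed Dirac operators, *Invent. Math.* 163 (2006).
- [AM] P. Auscher, M. Mourgoglou, Boundary layers, Rellich estimates and extrapolation of solvability for elliptic systems, arXiv:1306.4115.
- [AR] P. Auscher, A. Rosén, Weighted maximal regularity estimates and solvability of non-smooth elliptic systems II, arXiv:1012.1735.
- [Ba] A. Barton, Perturbation of well-posedness and layer potentials for higher-order elliptic systems with rough coefficients, arXiv:1604.00062.
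- [CFK] L. Caffarelli, E. Fabes, C. Kenig, Completely singular elliptic-harmonic measures, *Indiana Univ. Math. J.* 30 (1981).
- [CRS] R. Coifman, J. L. Rubio de Francia, S. Semmes, Multiplicateurs de Fourier de $L^p(\mathbb R)$ et estimations quadratiques, *C. R. Acad. Sci. Paris* 306 (1988).
- [DPR] M. Dindoš, J. Pipher, D. Rule, Boundary value problems for second order elliptic operators satisfying a Carleson condition, arXiv:1301.0426.
- [HMM] S. Hofmann, S. Mayboroda, M. Mourgoglou, Layer potentials and boundary value problems for elliptic equations with complex $L^\infty$ coefficients satisfying the small Carleson measure norm condition, arXiv:1311.0086.
- [KKPT] C. Kenig, B. Kirchheim, J. Pipher, T. Toro, Square functions and the $A_\infty$ property of elliptic measures, *J. Geom. Anal.* 26 (2016).
- [M] M. Mourgoglou, On the $L^p$-Neumann problem for divergence form elliptic equations in the upper half-space, arXiv:2611.24808.
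- [MM] L. Modica, S. Mortola, Construction of a singular elliptic-harmonic measure, *Manuscripta Math.* 33 (1980).
- [R] A. Rosén, Cauchy non-integral formulas, arXiv preprint, October 2012.
- [U1] M. Ulmer, Solvability of the Dirichlet problem for a new class of elliptic operators, arXiv:2311.00614.
- [U2] M. Ulmer, The regularity problem with a weaker condition on only the transversal direction, arXiv:2503.20453.
- [U3] M. Ulmer, Solvability of the Dirichlet problem using a weaker Carleson condition in the upper half plane, arXiv:2503.19106.
- [Z] A. Zygmund, *Trigonometric Series*, Vol. I, Cambridge University Press.
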